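\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcount\casecount
\newcommand{\case}[1]{\advance\casecount by 1\vskip .08in
    \goodbreak\noindent\textbf{Case \number\casecount:}\ #1\par\noindent}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ul}{\underline}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Beauville Surfaces and Subgroups of Coprime Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garion, Larsen, and Lubotzky proved that all but finitely many non-abelian finite simple groups give rise to Beauville surfaces. We give a short proof of their theorem. A large simple group of Lie type has two subgroups of coprime orders, each of whose conjugates cover a non-negligible part of the group, and the theorem follows from this by the orthogonality relations and the known rate of random generation. No estimates of individual character values are needed, and no family of Lie type has to be quoted from earlier work. The alternating groups are handled by explicit cycles.
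\end{abstract}

\maketitle

Let a finite group $G$ act freely on a product $C_1\times C_2$ of smooth projective curves of genus at least $2$. When the quotient is rigid, it is called a \emph{Beauville surface} \cite{Cat}. The presentation $(C_1\times C_2)/G$ is \emph{minimal} if the subgroup of elements not interchanging the two curves acts faithfully on each of them, and the surface is \emph{unmixed} if this subgroup is all of $G$.

The existence of such a surface is a question about generators. For $x,y\in G$, write $\Sigma(x,y)$ for the set of elements conjugate to a power of $x$, of $y$, or of $xy$. An \emph{unmixed Beauville structure} on $G$ consists of two generating pairs $(x_1,y_1)$ and $(x_2,y_2)$ with
$$\Sigma(x_1,y_1)\cap\Sigma(x_2,y_2)=\{e\}.$$
The groups which have one are exactly those occurring in minimal presentations of unmixed Beauville surfaces \cite{BCG1}. Bauer, Catanese, and Grunewald conjectured that $A_5$ is the only non-abelian finite simple group without such a structure \cite[Conjecture~7.17]{BCG2}.

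The alternating groups were treated in \cite{BCG1,FG}, and several families of small rank in \cite{FJ,GP}. Garion, Larsen, and Lubotzky \cite{GLL} then established the conjecture up to finitely many exceptions. Our purpose is to give a simpler proof of their result.

\begin{thm}\label{main}
Every non-abelian finite simple group $G$ of sufficiently large order occurs in the minimal presentation $(C_1\times C_2)/G$ of an unmixed Beauville surface.
\end{thm}

The proof in \cite{GLL} bounds character values on regular semisimple elements, sums these bounds by means of the Witten zeta function, and chooses a pair of maximal tori for each Lie type in turn. It quotes the alternating groups and five families of small rank from other papers, and has a separate argument for ${}^2F_4$. The full conjecture was later proved by Guralnick and Malle \cite{GM} and by Fairbairn, Magaard, and Parker \cite{FMP}. These proofs also deal with the small groups, which we do not. They proceed family by family, using detailed lists of the overgroups of particular elements, structure constants, and some machine computation.

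Here is our argument for groups of Lie type. Let $\delta(G)$ be the least degree of a non-trivial irreducible character of $G$. Any union of conjugacy classes of density at least $\delta(G)^{-1/4}$ contains $x$, $y$, and $xy$ for some generating pair $(x,y)$, once $G$ is large. So we need only two subgroups of coprime orders whose conjugates have this density. This requirement is so weak that two rough constructions suffice. In a classical group of large dimension, whatever its type, we take Singer cycles of subgroups $\SL_h$ and $\SL_{h-1}$. In bounded rank, we take subgroups of bounded index in two maximal tori whose Weyl group elements have no common eigenvalue. Besides the classification of finite simple groups and textbook material, the only input is the bound of Liebeck and Shalev on the probability of generation (Theorem~\ref{LS} below). It takes the place of the theorem of \cite{LMS} used in \cite{GLL}.

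Several of the ideas are borrowed. From \cite{GLL} come the plan of finding more triples in the conjugates of a torus than proper subgroups can contain, the two Singer cycles in the linear case, and the use of resultants. Lemma~\ref{mix} is a form of Gowers' mixing inequality \cite{Gow}. The closest work in method is that of Nikolov and Pyber \cite{NP}, who used this inequality to remove character theory from a Waring type problem; they too estimate densities by working on a subspace of bounded codimension, and compare them with the Liebeck--Shalev bound. A density argument for Beauville structures on $\PSL_2(q)$ is given in \cite{Gar}, and tori of coprime orders are used to count $p$-regular elements in \cite{BPS}. What we add is the application of the mixing inequality to Beauville structures, and the two constructions which it makes sufficient.

The counting argument occupies \S1. In \S2 we state the existence of the two subgroups as Proposition~\ref{pairs}, prove it for classical groups of large dimension, and deduce Theorem~\ref{main} for groups of Lie type. The proof of the proposition is completed in \S3, and \S4 treats the alternating groups.

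\section{Products in Normal Subsets of Finite Groups}

The \emph{density} of a subset $S$ of a finite group $G$ is $|S|/|G|$. We call $S$ \emph{normal} if it is a union of conjugacy classes.

\begin{lem}\label{mix}
Let $S$ be a normal subset of density $\mu$ in a non-trivial finite group $G$. The proportion of pairs $(x,y)\in G^2$ with $x,y,xy\in S$ is at least $\mu^3-1/\delta(G)$.
\end{lem}

\begin{proof}
Expand the indicator function of $S$ in irreducible characters, $f=\sum_\chi a_\chi\chi$. Then $a_1=\mu$ and $\sum|a_\chi|^2=\mu\le1$, so $\sum|a_\chi|^3\le 1$. By the orthogonality relations \cite[Theorem~2.13]{Isa}, the average of $\chi(x)\psi(x^{-1}z)$ over $x\in G$ is $\chi(z)/\chi(1)$ if $\chi=\psi$, and $0$ otherwise. The proportion in question is therefore
$$\frac1{|G|^2}\sum_{x,z\in G}f(x)f(x^{-1}z)\overline{f(z)}
=\sum_\chi\frac{a_\chi^2\,\overline{a_\chi}}{\chi(1)}\ge\mu^3-\frac1{\delta(G)}.\qedhere$$
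\end{proof}

Let $m(G)$ be the least index of a proper subgroup of $G$.

\begin{thm}[{Liebeck--Shalev \cite[Theorem~1.6]{LiSh}}]\label{LS}
There is an absolute constant $c$ such that, in every non-abelian finite simple group $G$, the proportion of pairs $(x,y)\in G^2$ which fail to generate $G$ is at most $c/m(G)$.
\end{thm}

\begin{cor}\label{triple}
Let $G$ be a non-abelian finite simple group of sufficiently large order, and $S$ a normal subset of density at least $\delta(G)^{-1/4}$. Then $G$ has a generating pair $(x,y)$ with $x,y,xy\in S$.
\end{cor}

\begin{proof}
The permutation character on the cosets of a proper subgroup has a non-trivial constituent, so $m(G)\ge\delta(G)$. By Lemma~\ref{mix} and Theorem~\ref{LS}, the pairs we want make up a proportion at least
$$\delta(G)^{-3/4}-(c+1)\,\delta(G)^{-1}$$
of $G^2$, which is positive when $\delta(G)>(c+1)^4$. By Jordan's theorem \cite[Theorem~14.12]{Isa}, a finite subgroup of $\GL_d(\C)$ has an abelian normal subgroup of index bounded in terms of $d$. Non-trivial representations of a simple group are faithful, so
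\begin{equation}\label{jordan}
\delta(G)\to\infty\quad\text{as}\quad|G|\to\infty,
\end{equation}
and the corollary follows.
\end{proof}

\section{Proof of the Main Theorem}

For a subgroup $H$ of $G$, let $\mu_G(H)$ denote the density of $\bigcup_{g\in G}gHg^{-1}$.

\begin{prop}\label{pairs}
Every sufficiently large finite simple group $G$ of Lie type has subgroups $H_1$ and $H_2$ of coprime orders such that
$$\mu_G(H_i)\ge\delta(G)^{-1/4}\qquad(i=1,2).$$
\end{prop}

Passing to a quotient group preserves coprimality of orders and does not decrease densities. We may therefore look for $H_1$ and $H_2$ in any finite group $\tilde G$ mapping onto $G$, and bound $\mu_{\tilde G}(H_i)$ instead.

We first treat the classical groups whose natural module has dimension greater than a suitable absolute constant. The other groups are left to \S3.

\begin{proof}[Proof for classical groups of large dimension]
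Write $G=\tilde G/Z(\tilde G)$, where $\tilde G$ is $\SL(V)$, $\SU(V)$, $\Sp(V)$, or $\Omega(V)$, and $V$ has dimension $n$ over $\F_Q$. In the last three cases we may take the form to be non-degenerate, and $\tilde G$ is the commutator subgroup of its isometry group. Let $h=n$ in the linear case, and let $h$ be the Witt index otherwise, so that $n\le2h+2$. Put $s=\sqrt Q$ in the unitary case and $s=1$ otherwise.

For $k\in\{h-1,h\}$, choose a decomposition
$$V=E\oplus E'\oplus V_0,\qquad\dim E=k,\quad\dim V_0\le4,$$
as follows. In the linear case $E'=0$. Otherwise $E$ and $E'$ are totally singular subspaces, put in duality by the form, and $V_0=(E\oplus E')^\perp$. Let $\SL(E)$ act trivially on $V_0$, and on $E'$ in the unique way which preserves the form. Being perfect, $\SL(E)$ becomes a subgroup of $\tilde G$. If $E'\neq0$ and an element has eigenvalues $\lambda_i$ on $E$, then it has eigenvalues $\lambda_i^{-s}$ on $E'$.

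Identify $E$ with $\F_{Q^k}$, and let $H\le\SL(E)$ be the group of multiplications by elements of norm $1$. It is cyclic of order
$$N_k=1+Q+\cdots+Q^{k-1}.$$
Since $N_h=1+QN_{h-1}$, the two values of $k$ give subgroups $H_1$ and $H_2$ of coprime orders.

Let $a$ be a generator of $H$. Its eigenvalues on $E$ are the $a^{Q^i}$ with $0\le i<k$, which are distinct and different from $1$. Its eigenvalues on $E'$, if any, are the conjugates of $a^{-s}\ne1$ over $\F_Q$. These differ from the eigenvalues on $E$, since for $k\ge 3$ and $0\le i<k$ we have $0<Q^i+s<N_k$. Hence an element of $\tilde G$ commuting with $a$ preserves $E$, $E'$, and $V_0$. It acts on $E$ as multiplication by an element of $\F_Q[a]=\F_{Q^k}$, and this determines its action on $E'$. The centralizer of $a$ thus has order at most $Q^{k+16}$.

Each element of $H$, viewed in $\F_{Q^k}$, is one of its own eigenvalues on $V$, so a conjugacy class of $\tilde G$ contains at most $n$ elements of $H$. For large $h$, the number of generators of $H$ is $\varphi(N_k)\ge N_k^{9/10}\ge Q^{9(k-1)/10}$, where $\varphi$ is Euler's function. Therefore
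\begin{equation}\label{dense}
\mu_{\tilde G}(H)\ge\frac{\varphi(N_k)}{n\,Q^{k+16}}\ge\frac{Q^{-h/10-17}}{2h+2}\ge Q^{-(h-2)/4}
\end{equation}
as soon as $h$ exceeds an absolute constant.

It remains to see that $\delta(G)\ge Q^{h-2}$, which is a standard argument (compare \cite{LaSe}). Take $k=h$, and let $U\cong\F_Q^{h-1}$ be the group of matrices $\left(\begin{smallmatrix}1&*\\0&I\end{smallmatrix}\right)$ in $\SL(E)$. Its image in $G$ is non-trivial, so every non-trivial representation of $G$ contains a non-trivial linear character of $U$. There are $Q^{h-1}-1$ such characters, and $\SL_{h-1}(\F_Q)$ permutes them transitively by conjugation, so all of them occur. Thus $\delta(G)\ge Q^{h-1}-1\ge Q^{h-2}$, and (\ref{dense}) gives the proposition.
\end{proof}

Granting Proposition~\ref{pairs} in general, we can prove the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
By the classification, a sufficiently large non-abelian finite simple group $G$ is alternating or of Lie type. The alternating groups are treated in \S4, so suppose $G$ is of Lie type. Let $S_i$ be the union of the conjugates of the subgroup $H_i$ of Proposition~\ref{pairs}. By Corollary~\ref{triple}, there is a generating pair $(x_i,y_i)$ with $x_i,y_i,x_iy_i\in S_i$. As $S_i$ is closed under conjugation and under taking powers, it contains $\Sigma(x_i,y_i)$. As $|H_1|$ and $|H_2|$ are coprime, $S_1\cap S_2=\{e\}$. The two pairs therefore form an unmixed Beauville structure.
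\end{proof}

\section{Tori of Nearly Coprime Orders}

The groups for which Proposition~\ref{pairs} is still unproved have bounded rank. They fall into finitely many Lie types, so we may fix one type, twisted or not, and let the field grow. The Suzuki and Ree groups are included.

We recall the standard description of maximal tori; see \cite[\S\S3.2, 3.3, 3.5]{Car} or \cite[\S\S22, 25]{MT}. Write $G=\tilde G/Z(\tilde G)$ with $\tilde G=\ul G^F$, where $\ul G$ is a simply connected simple algebraic group in characteristic $p$ and $F$ is a Steinberg endomorphism. Let $X$ be the character group of an $F$-stable maximal torus in an $F$-stable Borel subgroup, and let $W$ be the Weyl group. Give $X\otimes\R$ a $W$-invariant inner product. Then $F$ acts on $X\otimes\R$ as $q\tau$, where $q>1$ is a power of $\sqrt p$ and $\tau$ is the isometry induced by a symmetry of the Coxeter diagram. The data $X$, $W$, and $\tau$ depend only on the type, and $q\to\infty$ as $|G|\to\infty$.

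To each $\sigma\in W\tau$ corresponds an $F$-stable maximal torus $\ul T$, whose character group can be identified with $X$ in such a way that $F$ acts as $q\sigma$. The finite group $T=\ul T^F$ has order $\det(q-\sigma)$, and the characters of $\ul T$ which are trivial on $T$ are those in $(q\sigma-1)X$. An element of $\ul T$ is \emph{regular} if it is in the kernel of no root. In that case $\ul T$ is its connected centralizer, and so is the only maximal torus containing it.

\begin{lem}\label{torus}
There is a constant $C$, depending only on the type, such that for every such $T$ and every subgroup $H\le T$,
$$\mu_{\tilde G}(H)\ge\frac1{|W|}\left(\frac1{[T:H]}-\frac C{q-1}\right).$$
\end{lem}

\begin{proof}
Let $\alpha$ be a root, and let $k$ be the index of its kernel in $T$. Then $k\alpha$ is trivial on $T$, so $k\alpha=(q\sigma-1)\lambda$ for some non-zero $\lambda\in X$. Since $\sigma$ is an isometry, $k\|\alpha\|\ge(q-1)\|\lambda\|$. The lengths of non-zero vectors of the lattice $X$ are bounded away from zero, so $1/k=O(1/(q-1))$. Summing over the roots, we find that $T$ has at most $C|T|/(q-1)$ non-regular elements.

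The normalizer of $\ul T$ in $\tilde G$ has order at most $|W||T|$, so $\ul T$ has at least $|\tilde G|/(|W||T|)$ conjugates under $\tilde G$. Each of them contains at least $|H|-C|T|/(q-1)$ regular elements conjugate to elements of $H$, and no regular element lies in two of them.
\end{proof}

\begin{lem}\label{eigen}
The coset $W\tau$ contains two elements with no common eigenvalue.
\end{lem}

\begin{proof}
A Coxeter element, that is, a product of all the simple reflections in some order, does not have $1$ as an eigenvalue \cite[\S3.16]{Hum}. If $W\tau$ contains a scalar $\eta=\pm1$, we may therefore take $\eta$ and $\eta w$, with $w$ a Coxeter element. This covers all the untwisted types. It also covers ${}^2A_r$, ${}^2E_6$, and ${}^2D_r$ with $r$ odd, where $-\tau$ is the longest element of $W$.

In the remaining cases we take $\tau$ and the following element $\sigma$, which is a twisted Coxeter element in the sense of Springer \cite{Spr}.

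\case{${}^2B_2$, ${}^2G_2$, ${}^2F_4$.}
Here $\tau^2=1$ and $\tau$ fixes no node of the diagram. Let $\sigma=w\tau$, where $w$ is a product of simple reflections, one from each $\tau$-orbit. Then $\sigma^2=w\cdot\tau w\tau^{-1}$ is a Coxeter element, so neither $1$ nor $-1$ is an eigenvalue of $\sigma$.

\case{${}^2D_r$, $r$ even.}
Here $\tau^2=1$, and $W\tau$ consists of the signed permutations with an odd number of sign changes. The element $\sigma\colon e_1\mapsto e_2\mapsto\cdots\mapsto e_r\mapsto-e_1$ has characteristic polynomial $x^r+1$, which does not vanish at $\pm1$.

\case{${}^3D_4$.}
Here $\tau$ fixes the simple root $\alpha_2$ and maps $\alpha_1\mapsto\alpha_3\mapsto\alpha_4\mapsto\alpha_1$. With $s_i$ the reflection in $\alpha_i$, the element $\sigma=s_1s_2\tau$ maps
$$\alpha_4\mapsto\alpha_2\mapsto-\alpha_1-\alpha_2\mapsto-\alpha_3\mapsto-\alpha_1-\alpha_2-\alpha_4.$$
Its characteristic polynomial is thus $x^4-x^2+1$, which is prime to $x^3-1$.
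\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{pairs}]
Fix $\sigma_1,\sigma_2\in W\tau$ with no common eigenvalue. Let $f_1,f_2$ be their characteristic polynomials, and $T_1,T_2$ the corresponding finite tori, so that $|T_i|=f_i(q)$. The roots of $f_i$ are roots of unity. Hence the resultant $\rho$ of $f_1$ and $f_2$ is a non-zero algebraic integer, independent of $q$, and $\rho=u_1f_1+u_2f_2$ for polynomials $u_i$ whose coefficients are algebraic integers. Evaluating at the algebraic integer $q$, we see that $d=\gcd(|T_1|,|T_2|)$ divides $\rho$ in the ring of algebraic integers. So $d\le d_0$, where $d_0$ is the absolute value of the norm of $\rho$.

Assign each prime to whichever of $T_1$ and $T_2$ has the larger Sylow subgroup for that prime, breaking ties arbitrarily. Let $H_i$ be the product of the Sylow subgroups of the abelian group $T_i$ at the primes assigned to it. Then $|H_1|$ and $|H_2|$ are coprime, and
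$$[T_1:H_1]\,[T_2:H_2]=d\le d_0.$$
By Lemma~\ref{torus}, $\mu_{\tilde G}(H_i)\ge1/(2d_0|W|)$ for all large $q$. This bound depends only on the type, so by (\ref{jordan}) it exceeds $\delta(G)^{-1/4}$ when $G$ is large.
\end{proof}

\section{Alternating Groups}

Since $\delta(A_n)\le n-1$, the counting argument is less useful for $A_n$, but here generators can be written down. We use the well-known triples of cycles which describe genus zero covers with three ramification points; see, for instance, \cite[\S2]{LO}. Permutations are composed from left to right.

\begin{lem}\label{cycles}
Let $p$ be an odd prime with $n/2<p\le n-3$, and let $1\le j<p$ with $j\equiv n\pmod2$. Then $A_n$ has a generating pair $(x,y)$ such that $x$, $y$, and $xy$ are cycles of lengths $p$, $n-p+j$, and $n-j+1$ respectively.
\end{lem}

\begin{proof}
Put
$$x=(1,2,\ldots,p),\qquad y=(j,j-1,\ldots,1,p+1,p+2,\ldots,n).$$
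Then $xy=(j,j+1,\ldots,n)$. The three lengths are as stated and are odd, so $\langle x,y\rangle$ is a subgroup of $A_n$, and it is clearly transitive. In a non-trivial block system, the number of blocks and their size would both be less than $p$. The element $x$, of order $p$, would then preserve each block and act trivially on it, which is absurd. So $\langle x,y\rangle$ is primitive. By a theorem of Jordan \cite[Theorem~13.9]{Wie}, a primitive group of degree $n$ containing a cycle of prime length at most $n-3$ contains $A_n$.
\end{proof}

For large $n$, the prime number theorem provides primes $p_1,p_2$ with
$$n/2+2<p_2<p_1<n-3.$$
Choose $j\in\{1,2\}$ of the same parity as $n$, and apply Lemma~\ref{cycles} to $(p_1,j)$ and to $(p_2,j+2)$. The six resulting cycles have distinct lengths, since
$$n-p_1+j<n-p_2+j+2<p_2<p_1<n-j-1<n-j+1.$$
A non-trivial power of a cycle moves exactly the same points as the cycle itself. Hence no non-trivial power of one of the six cycles is conjugate to a power of another, and the two generating pairs form an unmixed Beauville structure on $A_n$. This completes the proof of Theorem~\ref{main}.

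\begin{thebibliography}{BCG2}

\bibitem[BPS]{BPS} L. Babai, P. P. P\'alfy, and J. Saxl, On the number of $p$-regular elements in finite simple groups, \emph{LMS J. Comput. Math.} \textbf{12} (2009), 82--119.

\bibitem[BCG1]{BCG1} I. Bauer, F. Catanese, and F. Grunewald, Beauville surfaces without real structures, in \emph{Geometric Methods in Algebra and Number Theory}, Progr. Math. 235, Birkh\"auser, 2005, 1--42.

\bibitem[BCG2]{BCG2} I. Bauer, F. Catanese, and F. Grunewald, Chebycheff and Belyi polynomials, dessins d'enfants, Beauville surfaces and group theory, \emph{Mediterr. J. Math.} \textbf{3} (2006), 121--146.

\bibitem[Car]{Car} R. W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem[Cat]{Cat} F. Catanese, Fibred surfaces, varieties isogenous to a product and related moduli spaces, \emph{Amer. J. Math.} \textbf{122} (2000), 1--44.

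\bibitem[FMP]{FMP} B. Fairbairn, K. Magaard, and C. Parker, Generation of finite quasisimple groups with an application to groups acting on Beauville surfaces, \emph{Proc. London Math. Soc.} \textbf{107} (2013), 744--798.

\bibitem[FG]{FG} Y. Fuertes and G. Gonz\'alez-Diez, On Beauville structures on the groups $S_n$ and $A_n$, \emph{Math. Z.} \textbf{264} (2010), 959--968.

\bibitem[FJ]{FJ} Y. Fuertes and G. A. Jones, Beauville surfaces and finite groups, \emph{J. Algebra} \textbf{340} (2011), 13--27.

\bibitem[Gar]{Gar} S. Garion, Beauville surfaces and probabilistic group theory, arXiv:1310.8587.

\bibitem[GLL]{GLL} S. Garion, M. Larsen, and A. Lubotzky, Beauville surfaces and finite simple groups, \emph{J. Reine Angew. Math.} \textbf{666} (2012), 225--243.

\bibitem[GP]{GP} S. Garion and M. Penegini, New Beauville surfaces and finite simple groups, \emph{Manuscripta Math.} \textbf{142} (2013), 391--408.

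\bibitem[Gow]{Gow} W. T. Gowers, Quasirandom groups, \emph{Combin. Probab. Comput.} \textbf{17} (2008), 363--387.

\bibitem[GM]{GM} R. Guralnick and G. Malle, Simple groups admit Beauville structures, \emph{J. London Math. Soc.} \textbf{85} (2012), 694--721.

\bibitem[Hum]{Hum} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem[Isa]{Isa} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem[LaSe]{LaSe} V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} \textbf{32} (1974), 418--443.

\bibitem[LMS]{LMS} M. W. Liebeck, B. M. S. Martin, and A. Shalev, On conjugacy classes of maximal subgroups of finite simple groups, and a related zeta function, \emph{Duke Math. J.} \textbf{128} (2005), 541--557.

\bibitem[LiSh]{LiSh} M. W. Liebeck and A. Shalev, Simple groups, probabilistic methods, and a conjecture of Kantor and Lubotzky, \emph{J. Algebra} \textbf{184} (1996), 31--57.

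\bibitem[LO]{LO} F. Liu and B. Osserman, The irreducibility of certain pure-cycle Hurwitz spaces, \emph{Amer. J. Math.} \textbf{130} (2008), 1687--1708.

\bibitem[MT]{MT} G. Malle and D. Testerman, \emph{Linear Algebraic Groups and Finite Groups of Lie Type}, Cambridge University Press, 2011.

\bibitem[NP]{NP} N. Nikolov and L. Pyber, Product decompositions of quasirandom groups and a Jordan type theorem, \emph{J. Eur. Math. Soc.} \textbf{13} (2011), 1063--1077.

\bibitem[Spr]{Spr} T. A. Springer, Regular elements of finite reflection groups, \emph{Invent. Math.} \textbf{25} (1974), 159--198.

\bibitem[Wie]{Wie} H. Wielandt, \emph{Finite Permutation Groups}, Academic Press, 1964.

\end{thebibliography}

\end{document}
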